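\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\d{{\rm d}}
\def\ri{{\rm i}}
\def\ep{{\varepsilon}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of unimodality for free L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Hasebe and Sakuma: (1) for a symmetric free L\'evy process, unimodality at all times is equivalent to unimodality of the free L\'evy measure; (2) if the free L\'evy measure lives on $[-M,M]$ and the variance at time one is $\sigma^2>0$, then the marginals are unimodal from time $4M^2/\sigma^2$ on, and $4$ is the best constant. After smoothing the marginals with the Cauchy kernel, both theorems reduce to elementary properties of the rational function $|w|^2/|1-tw|^2$ on horizontal lines. No density formula, analysis of atoms or approximation of L\'evy measures is needed.
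\end{abstract}

keywords: free convolution, free L\'evy process, unimodality, Cauchy transform

Mathematics Subject Classification 2020: 46L54, 60G51

\section{Introduction}

Call a Borel measure on $\R$ {\it unimodal with mode $c$} when its restriction to $\R\setminus\{c\}$ has a density that is non-decreasing to the left of $c$ and non-increasing to the right of $c$. An atom at $c$ is allowed. The marginals of a free L\'evy process are the free convolution powers $\mu^{\boxplus s}$, $s>0$, of a freely infinitely divisible (FID) distribution $\mu$, and we ask when they are unimodal.

The first answers concerned free stable laws (Biane, appendix to \cite{BP99}), free gamma laws (Haagerup and Thorbj{\o}rnsen \cite{HT14}) and freely selfdecomposable laws (Hasebe and Thorbj{\o}rnsen \cite{HT16}). Hasebe and Sakuma \cite{HS} then obtained the following two theorems, in which $\nu$ is the free L\'evy measure of $\mu$ and $\sigma^2(\mu)$ is its variance.
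\begin{itemize}
\item[(U1)] For symmetric $\mu$, all the powers $\mu^{\boxplus s}$ are unimodal exactly when $\nu$ is unimodal.
\item[(U2)] If $\supp(\nu)\subset[-M,M]$ and $\sigma^2(\mu)>0$, then $\mu^{\boxplus s}$ is unimodal whenever $s\geq 4M^2/\sigma^2(\mu)$. No constant smaller than $4$ has this property.
\end{itemize}
The classical model for (U1) is a theorem of Medgyessy \cite{M67} and Wolfe \cite{W78}. Statement (U2) runs against the classical picture, since a compound Poisson process whose jumps have nonzero mean and finite variance is not unimodal at large times \cite{W78}.

We reprove (U1) in Theorem \ref{thm:sym} and (U2) in Theorem \ref{thm:large}, with no additional hypotheses.

The proofs in \cite{HS}, which are the only earlier ones known to us, start from Huang's density formula \cite{Hu} and a study of atoms and continuity of densities. The problem is thereby reduced to the shape of an integral along circles tangent to $\R$ at $0$. This integral is analyzed for smooth L\'evy densities through integrations by parts, which lead to a transcendental kernel for (U1) and to a series of polynomial estimates for (U2). Two approximation arguments then remove the smoothness assumptions. Two changes make most of this unnecessary.
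\begin{itemize}
\item[(a)] We evaluate the Cauchy transform on the line $\R+\ri\ep$. Its imaginary part there gives the density of a smoothed marginal, so no boundary values are required. The equation for the level sets acquires one extra term, which is even and strictly convex and therefore only helps.
\item[(b)] We use the Cauchy transform itself as the coordinate. The circles become horizontal lines, and we compute with a rational kernel without ever differentiating the L\'evy density. The time bound in (U2) then comes down to two derivatives of this kernel.
\end{itemize}

Several ideas are taken from earlier work. Proving unimodality by counting the points where a density takes a given value goes back to \cite{HT14,HT16}. Showing that a function is convex in the middle of an interval and monotone near its ends is the strategy of \cite{HT16} and of \cite[Theorem 5.1]{HS}. Combining a single change of sign with a limit at infinity, as in our Lemma \ref{lem:sym}, follows the pattern of \cite[Lemma 4.5]{HS}. The easy half of (U1) is argued essentially as in \cite{HS}, and the two non-unimodal examples come from there as well. Horizontal lines occur in the work of Hasebe and Ueda \cite{HU} on free Brownian motion. They also occur in the characterization of unimodal laws by univalent Cauchy transforms with horizontally convex range, given by Franz, Hasebe and Schlei{\ss}inger \cite[Section 6]{FHS}. No result from the papers named in this paragraph is used in our proofs.

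Section \ref{sec:pre} lists the standard facts that we do use. Section \ref{sec:crit} establishes a criterion for unimodality, which is applied to (U1) in Section \ref{sec:sym} and to (U2) in Section \ref{sec:large}. At the end we recover the example of \cite{HS} showing that (U2) fails for unbounded supports.

\section{Preliminaries}\label{sec:pre}

\subsection{Unimodal measures}
We need three facts. A weak limit of unimodal probability measures is unimodal \cite[\S32, Theorem 4]{GK}. The support of a unimodal measure is an interval, possibly a single point. Finally, a symmetric unimodal measure has $0$ as a mode: if $c\neq0$ is a mode then so is $-c$, so there is no atom and the density is constant between $-c$ and $c$.

\subsection{FID distributions}
The following material is from \cite[Section 5]{BV93}. For a probability measure $\mu$ on $\R$, write
\[
G_\mu(z)=\int_\R\frac{\mu(\d t)}{z-t},\qquad F_\mu(z)=\frac1{G_\mu(z)}.
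\]
The function $F_\mu$ maps the upper half-plane $\C^+$ into itself. It has an analytic right inverse $z+\varphi_\mu(z)$, asymptotic to $z$ at infinity, on a truncated cone $\{z:\im z>\max(\beta,|\re z|)\}$ for some $\beta>0$. The measure $\mu$ is FID exactly when $\varphi_\mu$ extends to $\C^+$ in the form
\begin{equation}\label{eq:LK}
\varphi_\mu(z)=\gamma+\int_\R\left(\frac1{z-t}+\frac{t}{1+t^2}\right)\tau(\d t),
\end{equation}
where $\gamma\in\R$ and $\tau$ is a nonnegative measure with $\int(1+t^2)^{-1}\tau(\d t)<\infty$. This gives a bijection between FID distributions and such pairs $(\gamma,\tau)$. The {\it semicircular component} $a\geq0$ and the {\it free L\'evy measure} $\nu$ are defined by
\[
\tau(\d t)=a\,\delta_0(\d t)+t^2\,\nu(\d t),\qquad \nu(\{0\})=0.
\]
The power $\mu^{\boxplus s}$ corresponds to $(s\gamma,s\tau)$, and it tends weakly to $\delta_0$ as $s\downarrow0$.

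By uniqueness of the pair, symmetry of $\mu$ passes to $\nu$ and to every $\mu^{\boxplus s}$. If $\tau$ has bounded support, then $\varphi_\mu(z)=m+\tau(\R)/z+O(z^{-2})$ near infinity for some $m\in\R$, and inverting this expansion gives $\sigma^2(\mu)=\tau(\R)$.

\subsection{The basic identity}
From now on $\mu$ is FID. Let $G_s$ and $F_s$ be the transforms of $\mu^{\boxplus s}$, and put $H_s(z)=z+s\varphi_\mu(z)$. Since $F_s(H_s(z))=z$ on a truncated cone, the identity
\begin{equation}\label{eq:inverse}
H_s(F_s(z))=z
\end{equation}
holds on a nonempty open set, and hence for all $z\in\C^+$. In particular, $G_s$ is injective on $\C^+$. By \eqref{eq:LK},
\begin{equation}\label{eq:A}
\im H_s(z)=\bigl(1-sA(z)\bigr)\im z,\qquad\text{where}\quad A(z)=\int_\R\frac{\tau(\d t)}{|z-t|^2}.
\end{equation}
The imaginary part of \eqref{eq:inverse} therefore reads
\begin{equation}\label{eq:basic}
sA(F_s(z))+\frac{\im z}{\im F_s(z)}=1,\qquad z\in\C^+.
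\end{equation}

\section{Level sets of smoothed densities}\label{sec:crit}

For $w\in\C\setminus\R$ define
\[
k_t(w)=\frac{|w|^2}{|1-tw|^2},\qquad B(w)=A(1/w)=\int_\R k_t(w)\,\tau(\d t).
\]
Note that $B(\overline w)=B(w)$. Both main theorems rest on the following criterion.

\begin{proposition}\label{prop:crit}
Fix $s>0$. Suppose that, for all $\ep,v>0$, the function
\begin{equation}\label{eq:h}
h(u)=sB(u+\ri v)+\frac{\ep}{v}\,(u^2+v^2),\qquad u\in\R,
\end{equation}
takes the value $1$ at most twice. Then $\mu^{\boxplus s}$ is unimodal.
\end{proposition}

\begin{proof}
The function
\[
p_\ep(x)=-\frac1\pi\im G_s(x+\ri\ep)=\frac1\pi\int_\R\frac{\ep}{(x-t)^2+\ep^2}\,\mu^{\boxplus s}(\d t)
\]
is the density of the classical convolution of $\mu^{\boxplus s}$ with a Cauchy law. It is positive, continuous and vanishes at $\pm\infty$.

If $p_\ep(x)=v/\pi$, then $G_s(x+\ri\ep)=u-\ri v$ for some $u\in\R$. In that case $\im F_s(x+\ri\ep)=v/(u^2+v^2)$, and \eqref{eq:basic} says precisely that $h(u)=1$. Different $x$ give different $u$, because $G_s$ is injective. Thus $p_\ep$ takes each value at most twice.

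Let $c$ be a maximum point of $p_\ep$. If $x_1<x_2<c$ and $p_\ep(x_1)>p_\ep(x_2)$, then any value strictly between these two is taken in each of $(-\infty,x_1)$, $(x_1,x_2)$ and $(x_2,c)$, which is impossible. So $p_\ep$ is non-decreasing to the left of $c$, and likewise non-increasing to the right of $c$. The unimodal laws $p_\ep(x)\,\d x$ converge weakly to $\mu^{\boxplus s}$ as $\ep\downarrow0$.
\end{proof}

\begin{remark}
Setting $\ep=0$, $v=1/R$ and $u=R^{-1}\cot\theta$ turns $h(u)=1$ into the equation of \cite[Lemma 4.4]{HS}. That lemma assumes $a=0$ and $\nu(\R)=\infty$. Keeping $\ep>0$ removes the need for any such assumption.
\end{remark}

\section{Characterizing unimodality in the symmetric case}\label{sec:sym}

This section proves (U1).

\begin{theorem}[{\cite[Theorem 4.1]{HS}}]\label{thm:sym}
For a symmetric FID distribution $\mu$ with free L\'evy measure $\nu$, these two conditions are equivalent:
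\begin{enumerate}[\rm(1)]
\item every power $\mu^{\boxplus s}$, $s>0$, is unimodal;
\item $\nu$ is unimodal with mode $0$, that is, $\nu(\d t)=\ell(|t|)\,\d t$ for a non-increasing function $\ell\colon(0,\infty)\to[0,\infty)$.
\end{enumerate}
\end{theorem}

The first implication follows from the well-known small-time limit of the marginals \cite[Theorem 5.10]{BV93}, whose derivation we include.

\begin{proof}[Proof of Theorem \ref{thm:sym}, (1)$\Rightarrow$(2)]
Let $z\in\C^+$. As $s\downarrow0$ we have $F_s(z)\to z$, so \eqref{eq:inverse} gives
\[
\frac1s\int_\R\frac{zt}{z-t}\,\mu^{\boxplus s}(\d t)=\frac{z\,(z-F_s(z))}{sF_s(z)}=\frac{z\,\varphi_\mu(F_s(z))}{F_s(z)}\longrightarrow\varphi_\mu(z).
\]
Taking imaginary parts, we see that the Poisson integrals of $s^{-1}t^2\mu^{\boxplus s}(\d t)$ converge pointwise to that of $\tau$. By Helly's theorem and uniqueness of the Herglotz representation, these measures converge vaguely to $\tau$. Hence $s^{-1}\mu^{\boxplus s}\to\nu$ vaguely on $(0,\infty)$.

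A locally finite measure $\rho$ on $(0,\infty)$ has a non-increasing density exactly when $\int f'\,\d\rho\geq0$ for all nonnegative $f\in C_c^\infty(0,\infty)$. Each $s^{-1}\mu^{\boxplus s}$ has this property, being symmetric and unimodal, and the property passes to the limit $\nu$.
\end{proof}

The converse needs one lemma.

\begin{lemma}\label{lem:sym}
Under condition {\rm(2)}, for each $v>0$ the value $B(u+\ri v)$ is a non-decreasing function of $|u|$.
\end{lemma}

\begin{proof}
Put $w=u+\ri v$ and $N=|w|^2$. Since $|1\mp tw|^2=1+t^2N\mp2tu$, we have
\[
\kappa_N(t):=\frac{t^2}2\bigl(k_t(w)+k_{-t}(w)\bigr)=\frac{t^2N(1+t^2N)}{\Delta_N(t)},\qquad \Delta_N(t)=(1-t^2N)^2+4t^2v^2,
\]
and
\[
B(w)=aN+2\int_0^\infty\kappa_N(t)\ell(t)\,\d t.
\]
So it suffices to show that $\int_0^\infty g(t)\ell(t)\,\d t\geq0$, where $g=\kappa_{N_2}-\kappa_{N_1}$ and $v^2\leq N_1<N_2$.

First we compute the integral of $g$. With $x=u/N$ and $y=v/N$,
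\[
t^2k_t(w)-1=\frac{2x(t-x)+x^2-y^2}{(t-x)^2+y^2}.
\]
Integrate over $[-r,r]$ and let $r\to\infty$. The term with $t-x$ in the numerator contributes nothing in the limit, and so
\[
\int_0^\infty(\kappa_N(t)-1)\,\d t=\frac{\pi(x^2-y^2)}{2y}=\frac{\pi}{2v}-\frac{\pi v}{N}.
\]
The right side increases with $N$. Hence $\int_0^\infty g(t)\,\d t>0$.

Next we find the sign of $g$. Over a common denominator,
\[
g(t)=\frac{(N_2-N_1)\,t^2\,(1+\alpha t^2+\beta t^4)}{\Delta_{N_1}(t)\Delta_{N_2}(t)},
\]
where $\alpha=N_1+N_2+4v^2>0$ and $\beta=4v^2(N_1+N_2)-3N_1N_2$. If $\beta\geq0$, then $g\geq0$ and we are done. Otherwise there is $t_0>0$ such that $g>0$ on $(0,t_0)$ and $g<0$ on $(t_0,\infty)$. As $\ell$ is non-increasing, $g(t)(\ell(t)-\ell(t_0))\geq0$ for all $t>0$, and therefore
\[
\int_0^\infty g(t)\ell(t)\,\d t\geq\ell(t_0)\int_0^\infty g(t)\,\d t\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}, (2)$\Rightarrow$(1)]
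By Lemma \ref{lem:sym}, the function $h$ in \eqref{eq:h} is a strictly increasing function of $|u|$ for all $s,\ep,v>0$. So Proposition \ref{prop:crit} applies.
\end{proof}

\section{Large time unimodality for boundedly supported L\'evy measures}\label{sec:large}

We turn to (U2).

\begin{theorem}[{\cite[Theorem 5.1]{HS}}]\label{thm:large}
Let $M>0$, and let $\mu$ be an FID distribution, other than a point mass, with $\supp(\nu)\subset[-M,M]$. Then every power $\mu^{\boxplus s}$ with $s\geq4M^2/\sigma^2(\mu)$ is unimodal. The statement becomes false if $4$ is replaced by a smaller constant.
\end{theorem}

The time bound follows from three pointwise properties of the kernel.

\begin{lemma}\label{lem:kernel}
Let $|t|\leq1$ and $w=u+\ri v$ with $v>0$.
\begin{enumerate}[\rm(1)]
\item If $|w|\geq1$, then $k_t(w)\geq\frac14$.
\item If $|w|<1$ and $|u|\geq\frac12$, then $\partial_uk_t(w)$ has the sign of $u$.
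\item If $|u|\leq\frac12$, then $\partial_u^2k_t(w)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $|1-tw|\leq1+|w|\leq2|w|$. For the other two, write $k_t=(u^2+v^2)/D$ with $D=(1-tu)^2+t^2v^2$, and differentiate:
\[
\partial_uk_t=2\,\frac{u+t(v^2-u^2)}{D^2},\qquad
\partial_u^2k_t=2\,\frac{(1+2tu)(1-tu)^2+(5-6tu)\,t^2v^2}{D^3}.
\]
In case (2) we have $-|u|<v^2-u^2<1-2u^2\leq|u|$, so the first numerator has the sign of $u$. In case (3) we have $|tu|\leq\frac12$, so both terms of the second numerator are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}, the time bound]
After a dilation we may take $M=1$. Then $\tau$ is a finite measure on $[-1,1]$, and $s\tau(\R)=s\sigma^2(\mu)\geq4$. Fix $\ep,v>0$, let $h$ be as in \eqref{eq:h}, and let $I$ be the (possibly empty) interval $\{u:u^2+v^2<1\}$. We integrate the three parts of Lemma \ref{lem:kernel} against $\tau$. Differentiation under the integral is allowed because $k_t(u+\ri v)$ is smooth in $(t,u)$ and $\tau$ has compact support.

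By (1), $h>1$ outside $I$. By (2), $h'$ has no zero in $I$ with $|u|\geq\frac12$. By (3), $h''\geq2\ep/v>0$ on $[-\frac12,\frac12]$. Thus $h'$ has at most one zero in $I$, and by Rolle's theorem $h$ takes the value $1$ at most twice. Now apply Proposition \ref{prop:crit}.
\end{proof}

For optimality we use the following way of detecting a gap in the support.

\begin{lemma}\label{lem:gap}
Let $\mu$ be any FID distribution and let $s>0$. Suppose that $0<x_0<t_0$ satisfy
\[
x_0\notin\supp(\tau),\qquad sA(x_0)<1,\qquad \tau(\{t_0\})>0.
\]
Then $\mu^{\boxplus s}$ is not unimodal.
\end{lemma}

\begin{proof}
Near $x_0$ the function $H_s$ is analytic and real on $\R$, and $H_s'(x_0)=1-sA(x_0)>0$. So it has a local inverse $J$ on a small disc $U$ centered at $c=H_s(x_0)$, with $J(c)=x_0$ and $J>0$ on $U\cap\R$.

For $y>0$ we have $A(x_0+\ri y)\leq A(x_0)$, so $H_s(x_0+\ri y)\in\C^+$ by \eqref{eq:A}. The identity $F_s(H_s(x_0+\ri y))=x_0+\ri y$ holds for large $y$, hence for all $y>0$ by analyticity. Thus $F_s=J$ on an arc in $U\cap\C^+$, and so on all of $U\cap\C^+$. By Stieltjes inversion, $c\notin\supp(\mu^{\boxplus s})$ and $G_s(c)=1/x_0>1/t_0$.

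Assume that $\mu^{\boxplus s}$ is unimodal. Its support is then an interval, which must lie to the left of $c$ because $G_s(c)>0$. So $G_s$ is continuous on $[c,\infty)$ and tends to $0$, and $G_s(c')=1/t_0$ for some $c'>c$. As $z\to c'$ in $\C^+$, we get $F_s(z)\to t_0$ and
\[
A(F_s(z))\geq\frac{\tau(\{t_0\})}{|F_s(z)-t_0|^2}\longrightarrow\infty.
\]
This contradicts \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}, optimality]
Let $0<C<4$. Choose $x_0\in(0,1)$ with $C<(1+x_0)^2$, and then $b>0$ so small that
\[
\frac1{(1+x_0)^2}+\frac b{(1-x_0)^2}<\frac1C.
\]
Take $\mu$ with $\tau=\nu=\delta_{-1}+b\delta_1$, so that the left side is $A(x_0)$. Lemma \ref{lem:gap} with $t_0=1$ shows that $\mu^{\boxplus s}$ is not unimodal at $s=C$. Yet $M=1$ and $\sigma^2(\mu)=1+b$, so $s>CM^2/\sigma^2(\mu)$.
\end{proof}

The same lemma shows that the support of $\nu$ cannot be allowed to be unbounded.

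\begin{example}[{\cite[Example 5.3]{HS}}]
Let $a=0$ and $\nu=\sum_{n\geq1}2^{-n^2}\delta_{2^n}$, so that $\tau(\R)<\infty$. For $j\geq1$, the point $x_0=3\cdot2^j$ is at distance $2^j$ from $\supp(\tau)$, whence $A(x_0)\leq4^{-j}\tau(\R)$. Given $s>0$, Lemma \ref{lem:gap} applies with $t_0=2^{j+2}$ once $j$ is large. Hence no power $\mu^{\boxplus s}$ is unimodal.
\end{example}

\end{document}
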